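\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{corollary}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Relative errors for symmetric $U$-statistics]{Sharp relative errors in the CLT for symmetric $U$-statistics via contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a normalized symmetric $U$-statistic of order $p\ge2$, degenerate or not, whose kernel may depend on the sample size. D\"obler and Peccati bounded the absolute error in its normal approximation by a maximum $\eps$ of contraction norms. Under the same fourth moment assumption we prove that
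$\Prob(W>x)=(1-\Phi(x))(1+O(\eps(1+x)^{p+1}))+O(\eps^{2-\gamma})$
for all $x\ge0$ and $\gamma\in(0,1)$. If certain contraction kernels are uniformly small, the additive term disappears for $x$ up to the order $\eps^{-1/(2p-1)}$. The three exponents are best possible. The bounds are derived from a saddle point formula whose error is governed by the Lyapunov ratio. As an application, we obtain the CLT for subgraph counts of random geometric graphs in the whole dense regime.
\end{abstract}

\maketitle

\section{Motivation and Overview}

\subsection{Introduction}
Let $W$ be a symmetric $U$-statistic of order $p$ in $n$ i.i.d.\ observations, with mean zero and variance one. D\"obler and Peccati \cite{DP19} measure its distance from normality by the largest of finitely many norms of \emph{contractions} of its Hoeffding kernels. We call this number $\eps$; see \eqref{eps}. Their Theorem 3.3 bounds the Wasserstein distance by $C\eps$ when $W$ is degenerate, and their Theorem 5.2 treats general $W$ with $C^3$ test functions. These estimates concern absolute errors, so they do not determine tail probabilities smaller than $\eps$.

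We show that the same quantity controls the \emph{relative} error. Write $\Pb=1-\Phi$ for the standard normal tail, and let $p\ge2$. Our main result, Theorem \ref{main}, states that for every kernel with a finite fourth moment and every $\gamma\in(0,1)$,
\begin{equation}\label{i1}
|\Prob(W>x)-\Pb(x)|\le C\eps(1+x)^{p+1}\,\Pb(x)+C\eps^{2-\gamma},\qquad x\ge0.
\end{equation}
This implies the bound of \cite[Theorem 3.3]{DP19}, up to the constant. If in addition the sections of the kernels have $L^2$ norms at most $\eps$, then
\begin{equation}\label{i2}
\Bigl|\frac{\Prob(W>x)}{\Pb(x)}-1\Bigr|\le C\eps(1+x)^{p+1},\qquad 0\le x\le c\,\eps^{-1/(2p-1)}.
\end{equation}
None of the exponents $p+1$, $2$ and $1/(2p-1)$ can be improved (Remark \ref{sharp}).

Both bounds follow from Theorem \ref{saddle}. It expresses $\Prob(W>x)$ through the cumulants of $W$, with a relative error $O((1+x)L)$ plus an exponentially small term, where $L$ is the Lyapunov ratio. This error is of the order of the jumps that occur in the lattice case. The two main ingredients are a bound on cumulants by a single moment, and an exponential bound on the characteristic function up to frequencies of order $1/L$.

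\subsection{Relation to earlier work}
The absolute bounds of \cite{DP19} have been extended to the Wasserstein distance for non-degenerate statistics \cite{D20}, to the Kolmogorov distance \cite{PS22,D23}, and to high dimensions \cite{IK25}. Relative errors are well understood when the linear Hoeffding component dominates; see \cite{SS91,DE13,SZ16} and the references therein.

Without a dominant linear part, the closest results that we know concern related models. Schulte and Th\"ale \cite{ST16,ST23} treat Wiener and Poisson chaos by the method of cumulants. For Poisson $U$-statistics whose connected diagrams with $k$ kernels are bounded by $\eps^{k-2}$, they reach the range in \eqref{i2} and show that its exponent is optimal. Their bound on the logarithm of the ratio is $O((1+x^3)\eps^{1/(2p-1)})$, so it tends to zero only for $x=o(\eps^{-1/(6p-3)})$, and it loses the Berry--Esseen rate. For homogeneous sums, Fang and Koike \cite{FK22} obtain the error $(1+x)(|\log\eps|+x^2)^p\eps$ for $x\le\eps^{-1/(2p+1)}$, with a fourth moment quantity in the role of $\eps$, and leave its optimality open.

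Several ideas below are borrowed. Recursions for conditional cumulants appear in \cite{FGR22}, and we close ours with Nagumo-type weights, as in the Cauchy--Kovalevskaya theorem. Lemma \ref{amgm} is a form of the lower bound in \cite{L97}. Lemma \ref{stable} adapts the conjugation argument of \cite{CT73}, and Lemma \ref{reverse} is a case of reverse hypercontractivity \cite{MOS13}. Truncation along sections goes back to \cite{LZ00}.

\subsection{Plan}
Section 2 fixes the notation and collects auxiliary lemmas. Section 3 contains the saddle point formula, and Section 4 the bounds in terms of contractions. Section 5 deals with random geometric graphs. The longer technical proofs are in Section 6.

\section{Preliminary Notions and Auxiliary Results}

\subsection{$U$-statistics and contractions}
Fix $n\ge p\ge2$; statistics of order one are included, with vanishing higher kernels. Let $X_1,\dots,X_n$ be i.i.d.\ with law $\mu$ on $(E,\mathcal E)$. For a symmetric $f$ on $E^s$ put $J_s(f)=\sum_{|J|=s}f(X_J)$. The kernel $f$ is \textbf{degenerate} if its $\mu$-integral in any one variable vanishes. Hoeffding's decomposition reads
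\begin{equation}\label{hoeff}
J_p(\psi)=\sum_{s=0}^p\binom{n-s}{p-s}J_s(\pi_sg_s),\qquad g_s=\int\psi\,d\mu^{p-s},
\end{equation}
where $\pi_s$ centers a function in each of its $s$ variables. Thus every normalized symmetric $U$-statistic of order $p$ has the form
\[
W=\sum_{s=1}^pJ_s(f_s),\qquad \E W^2=1,
\]
with symmetric degenerate $f_s$. We write $\kappa_k$ for its cumulants. For a set $B$ of indices, $\E_B$ and $\Var_B$ refer to integration over $X_B$ alone. The \textbf{Lyapunov ratio} is
\[
L=n\,\E|\Delta_1W|^3,\qquad \Delta_iW=W-\E_iW .
\]
Since $1\le n\E(\Delta_1W)^2\le p$, we have $L\ge n^{-1/2}$. The symbols $\lesssim$, $O(\cdot)$, $c$, $C$ involve constants depending only on $p$ and, where these occur, on $K$ and $\gamma$.

\emph{All integrals and norms of kernels are taken with respect to powers of $\nu=n\mu$.} This absorbs the powers of $n$ that appear in \cite{DP19}, and gives $\|f_s\|_2\lesssim1$. The \textbf{contraction} $f\star_m^lg$ is obtained from the tensor product of $f$ and $g$ by identifying $m$ pairs of variables and integrating out $l$ of them. In particular, for $1\le a\le s$,
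\[
S_{s,a}(x):=(f_s\star_s^{s-a}f_s)(x)=\int f_s(x,y)^2\,d\nu^{s-a}(y),\qquad x\in E^a,
\]
is the squared norm of a \textbf{section} of $f_s$. Set
\begin{equation}\label{eps}
\eps(W)=\max_{l\le i\wedge j,\ 1\le l<i\vee j}\|f_i\star_l^lf_j\|_2\ \vee\ \max_{s,a}\|S_{s,a}\|_2,
\qquad
\beta(W)=\max_{s,a}\|S_{s,a}\|_\infty^{1/2}.
\end{equation}
The number $\eps(W)$ is finite if and only if the kernels are in $L^4$. By the Cauchy--Schwarz inequality (see \cite[Lemma 2.4(ii)]{DP19}),
\begin{equation}\label{contr}
\|f_i\star_m^lf_j\|_2\le\eps(W)\quad\text{for }l<m,\qquad\text{and}\qquad \eps(W)\gtrsim n^{-1/2}.
\end{equation}
So for degenerate $W$ the bound of \cite[Theorem 3.3]{DP19} has the order $\eps(W)$.

\subsection{Comparison of moments}
Let $G=\sum_{s=0}^pJ_s(\varphi_s)$ be built on $N\ge p$ observations, with symmetric degenerate kernels taking values in a Hilbert space. For a finite family $\omega$ of independent observations $X_i$ carrying complex weights $c_i$, put
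\[
G(\omega)=\sum_s\sum_{|J|=s}\Bigl(\prod_{i\in J}c_i\Bigr)\varphi_s(X_J).
\]
We write unions of families as sums, and unspecified weights equal one. Giving an observation weight zero, deleting it and integrating it out all have the same effect.

\begin{lemma}\label{weights}
Let $q\ge1$.
\begin{enumerate}[\rm(i)]
\item If $\omega$ has at most $8N$ points and $|c_i|\le2$, then $\|G(\omega)\|_q\lesssim\|G\|_q$.
\item Let $Y$ consist of the observations outside a set $B$, and let $B^1,\dots,B^M$ be new independent copies of $X_B$, with $M|B|\le N$. Then $d_v=G(Y+B^v)-G(Y)$ satisfies $\|\sum_vd_v\|_q\lesssim\|G\|_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients of an $L^q$-valued polynomial of degree at most $p$, in at most four variables, are bounded by a constant times its supremum over a fixed cube.

(i) For weights in $[0,1]$, $G(\omega)$ is an average of conditional expectations of the unweighted statistic. Taking all weights equal to $\lambda\in[0,1]$ gives $\|J_s(\varphi_s)\|_q\lesssim\|G\|_q$. On $N'\in[N,8N]$ points, $J_s(\varphi_s)$ is $\binom{N'}s/\binom Ns$ times the average of its versions on $N$-subsets. This proves (i) for weights in $[0,1]$. In general write $c=\sum_{k=1}^4i^kc^{(k)}$ with entries of $c^{(k)}$ in $[0,2]$, and use the polynomial given by the weights $\sum_k\lambda_kc^{(k)}$, $\lambda\in[0,1/8]^4$.

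(ii) Add each $B^v$ to $Y$ independently with probability $\lambda$, and average $G$ over this choice. The result is a polynomial in $\lambda$ with linear coefficient $\sum_vd_v$, and (i) bounds it on $[0,1]$.
\end{proof}

\begin{lemma}\label{amgm}
Let $\xi_1,\dots,\xi_l$ be i.i.d.\ and either nonnegative, or real and symmetric, or complex and rotation invariant. Then $\|\sum_v\xi_v\|_q\ge(l/6)\|\xi_1\|_{q/l}$ for $q\ge l$.
\end{lemma}

\begin{proof}
Given the moduli, all the arguments lie in $[-\pi/3,\pi/3]$ with probability at least $3^{-l}$. In that case $|\sum\xi_v|\ge\frac12\sum|\xi_v|\ge\frac l2\prod|\xi_v|^{1/l}$.
\end{proof}

\begin{lemma}\label{incr}
Let $2\le r\le n$ be an integer.
\begin{enumerate}[\rm(i)]
\item If $1\le|B|\le n/r$, then $\|(\Var_BW)^{1/2}\|_{2r}\lesssim(|B|/(nr))^{1/2}\|W\|_{2r}$.
\item $L\lesssim r^{-2}\|W\|_{2r}^3$.
\item If $M\le r$ is a positive integer and $|B|\le N/M$, then $\|G-\E_BG\|_{2r/M}\lesssim M^{-1/2}\|G\|_{2r}$.
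\end{enumerate}
\end{lemma}

\begin{proof}
Given $Y$, the $d_v$ of Lemma \ref{weights}(ii) are i.i.d.\ and centered. Multiplying them by independent random signs at most doubles the $L^{2r}$ norm of their sum. We apply Lemma \ref{amgm} conditionally on $Y$.

For (i), use the sums over $l=r$ groups of $\lfloor n/(r|B|)\rfloor$ signed terms. For (ii), take $|B|=1$ and $l=\lfloor2r/3\rfloor$ groups of $\lfloor n/l\rfloor$ terms, and note that $\E|\sum\xi_v|^3\ge\sum\E|\xi_v|^3$ for independent symmetric variables. For (iii), averaging over the signs gives $\|\sum_{v\le M}|d_v|^2\|_r\lesssim\|G\|_{2r}^2$, and we apply Lemma \ref{amgm} to the $|d_v|^2$.
\end{proof}

\subsection{Two lemmas on product spaces}
Both are proved in Section \ref{proofs}. On a product of $m$ probability spaces, let $P_j$ integrate out the $j$th coordinate and put $\NN=\sum_j(I-P_j)$.

\begin{lemma}\label{stable}
Let $R\in L^2$ be a sum of real functions of at most $p$ coordinates each. Put $\sigma_j^2=P_j(R-P_jR)^2$, $V=\sum_j\sigma_j$ and $C_*=8pe^p$. If $|F|\le1$ and $\delta>0$, then
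\[
|\E[e^{iR}F]|^2\le e^{C_*\delta m}\Bigl(\|e^{-\NN}F\|_2^2+C_*9^m\,\E[V\one_{\{V>\delta m\}}]\Bigr).
\]
\end{lemma}

\begin{lemma}\label{reverse}
Let $Y$ have independent coordinates, and obtain $Y'$ by resampling each of them independently with probability $\lambda\in(0,1)$. If $\Prob(Y\in A)=\alpha>0$, then $\Prob(Y\in A,Y'\in A')\ge\alpha\,\Prob(Y\in A')^{1/(\lambda\alpha)}$.
\end{lemma}

\section{A Saddle Point Formula}

In this section we assume that, for some $K\ge1$ and some positive integer $r\le n$,
\begin{equation}\label{M}
\|W\|_{2r}\le K\sqrt r .
\end{equation}
The next two propositions are proved in Section \ref{proofs}. The first does not use \eqref{M}.

\begin{proposition}\label{cum}
For $1\le k\le r\le n$ one has $|\kappa_k|\le k!\,r\,(C\|W\|_{2r}/r)^k$.
\end{proposition}

\begin{proposition}\label{cf}
Assume \eqref{M} and let $c_*\in(0,1]$. There are $c,C>0$, depending only on $p,K,c_*$, such that $|\E e^{itW}|\le Ce^{-cr}$ whenever $c_*\sqrt r\le|t|\le c/L$.
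\end{proposition}

\begin{theorem}\label{saddle}
Assume \eqref{M} and put $\Lambda(z)=\sum_{k=2}^r\kappa_kz^k/k!$. There are $c_0,c,C>0$ such that the following holds for $r\ge C$ and $0\le x\le c\sqrt r$. The equation $\Lambda'(u)=x$ has a unique solution $u\in[0,2x]$, and with $\theta=u+1$ and $\tau=c_0\sqrt r$,
\begin{equation}\label{s1}
\Prob(W>x)=\bigl(1+O((1+x)L+e^{-cr})\bigr)\,\frac1{2\pi i}\int_{\theta-i\tau}^{\theta+i\tau}e^{\Lambda(z)-zx}\,\frac{dz}z .
\end{equation}
Moreover, with
\[
H(x)=\frac{x^2}2-ux+\Lambda(u),\qquad \eta(x)=\sum_{3\le k\le cr}\frac{|\kappa_k|}{k!}\bigl(4(x+\sqrt k)\bigr)^{k-2},
\]
one has
\begin{equation}\label{s2}
\Prob(W>x)=\Pb(x)\,e^{H(x)}\bigl(1+O(\eta(x)+(1+x)L+e^{-cr})\bigr).
\end{equation}
Here $|H(x)|\lesssim x^2(\eta(x)+e^{-cr})$ and $\eta(x)+(1+x)L\lesssim(1+x)/\sqrt r$. The $k$th term of $\eta(x)$ is $O(2^{-k})$.
\end{theorem}

\begin{remark}
(a) The function $H$ is Cram\'er's correction. Cumulant bounds alone would give the error $(1+x)/\sqrt r$, as in \cite{SS91}. In the situation of \eqref{i2}, $r^{-1/2}$ has the order $\eps^{1/(2p-1)}$, whereas $L\lesssim\eps$.

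(b) The term $(1+x)L$ cannot be removed from \eqref{s1}. For a normalized sum of $n$ random signs one may take $r=n$, and then $L=n^{-1/2}$. The left-hand side has jumps of relative size $(1+x)/\sqrt n$, while the integral is continuous in $x$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{saddle}]
By Proposition \ref{cum}, $|\kappa_k|/k!\le r(A/\sqrt r)^k$ for a constant $A\ge K$. The function $\varpi(\rho)=\sum_{k=3}^r|\kappa_k|\rho^{k-2}/(k-2)!$ bounds $|\Lambda''(z)-1|$ for $|z|\le\rho$. Choose $c_0\le e^{-3}/(4A)$ so small that $\varpi(2\tau)\le1/10$. The constant $c$ will be chosen last, and $r$ is large. Then $u$ exists and is unique, $x/2\le u\le2x$, and $\theta\le\tau$.

The $k$th term of $\eta$ is at most $A^2(4A(x+\sqrt k)/\sqrt r)^{k-2}$, and the bracket is at most $1/2$ for small $c$. Together with Lemma \ref{incr}(ii), this gives the stated bounds on $\eta$ and $L$.

\emph{Step 1: a tilted measure.} Put $y_0=20K\sqrt r$, $\chi(y)=\Phi(y_0-y)$ and $w_*=e^{\theta y_0+\theta^2/2}$. Then $\chi(y)e^{\theta y_+}\le w_*$. By \eqref{M},
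\[
\E[1-\chi(W)]\le10^{-2r}+e^{-y_0^2/8}\le e^{-4r}.
\]
Let $Q(dy)=e^{\theta y}\chi(y)\Prob(W\in dy)$ and $\hat Q(t)=\int e^{ity}Q(dy)$.

Let $|t|\le\tau$, $z=\theta+it$ and $T_r(v)=\sum_{k\le r}v^k/k!$. Then $\E T_r(zW)$ is the Taylor polynomial of degree $r$ of $e^{\Lambda(z)}$. Since $|\Lambda|\le r/2$ on the circle of radius $\sqrt r/(2A)$, Cauchy's estimates give $|\E T_r(zW)-e^{\Lambda(z)}|\le e^{-2r}$. Furthermore,
\[
|\hat Q(t)-\E T_r(zW)|\le w_*\frac{\E|zW|^{r+1}}{(r+1)!}+\|1-\chi(W)\|_2\|T_r(zW)\|_2\le w_*e^{-r}+e^{-2r}e^{2c_0Kr}.
\]
Hence
\begin{equation}\label{low}
\hat Q(t)=e^{\Lambda(\theta+it)}+O(w_*e^{-r}),\qquad|t|\le\tau.
\end{equation}
The Fourier transform of $e^{\theta y}\chi(y)$ is $e^{(\theta-is)y_0+(\theta-is)^2/2}/(\theta-is)$, which has modulus at most $w_*e^{-s^2/2}$. We write $\hat Q$ as its convolution with the characteristic function of $W$, split the integral at $|s|=\tau/2$, and use Proposition \ref{cf} with $c_*=c_0/2$. This gives $c_1\in(0,1)$ with
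\begin{equation}\label{high}
|\hat Q(t)|\lesssim w_*e^{-c_1r}\qquad\text{for }\tau\le|t|\le T:=\min(c_1/L,e^{c_1r/2}).
\end{equation}
Note that $T\ge1$, because $L\lesssim r^{-1/2}$.

\emph{Step 2: smoothing.} Let $g(y)=e^{-\theta(y-x)}\one_{\{y>x\}}$, so that $\Prob(W>x)=e^{-\theta x}\int g\,dQ+O(e^{-4r})$. By Selberg's construction \cite{V85}, the indicator of a bounded interval has a continuous majorant and a continuous minorant at $L^1$ distance $2\pi/T$ whose Fourier transforms vanish outside $[-T,T]$. Since $g=\int_0^\infty\theta e^{-\theta v}\one_{(x,x+v]}\,dv$, averaging gives functions $g_-\le g\le g_+$ with the same properties. Their transforms differ from $\hat g(t)=e^{-itx}/(\theta+it)$ by at most $2\pi/T$.

Let $I(x)$ denote the integral in \eqref{s1}, including the factor $1/(2\pi i)$. Fourier inversion, \eqref{low} and \eqref{high} give
\[
|\Prob(W>x)-I(x)|\lesssim\frac1T\int_{-\tau}^\tau|e^{\Lambda(z)-zx}|\,dt+w_*e^{-c_1r/3},\qquad z=\theta+it.
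\]
Put $J=e^{\Lambda(u)-ux}\ge e^{-2x^2}$. By Taylor's formula,
\[
e^{\Lambda(z)-zx}=Je^{(z-u)^2/2+D(z)},\qquad|D(z)|\le\tfrac12(1+t^2)\,\varpi(\theta+|t|)\le\tfrac1{20}(1+t^2).
\]
For small $c$ we have $w_*/J\le e^{c_1r/12}$. Therefore
\begin{equation}\label{add}
\Prob(W>x)=I(x)+O\bigl(J(L+e^{-c_1r/4})\bigr).
\end{equation}

\emph{Step 3: Laplace's method.} The integral of $e^{(z-u)^2/2}/(2\pi iz)$ over the whole line $\Re z=\theta$ equals $M(u):=e^{u^2/2}\Pb(u)$, which has the order $1/(1+x)$. Since $|z|\gtrsim1+x$ on this line,
\[
\Bigl|\frac{I(x)}{JM(u)}-1\Bigr|\lesssim e^{-\tau^2/4}+\int_{-\tau}^\tau e^{-t^2/4}\varpi(\theta+|t|)\,dt .
\]
The terms of $\varpi$ with $k>cr$ contribute $O(e^{-cr})$. For the others, Minkowski's inequality gives
\[
\int e^{-t^2/4}(\theta+|t|)^{k-2}dt\lesssim(2x+1+\sqrt{2k})^{k-2}\le(2(x+\sqrt k))^{k-2},
\]
and $k(k-1)\le3\cdot2^{k-2}$. So $I(x)=JM(u)(1+O(\eta(x)+e^{-cr}))$. This error is at most $1/2$ for small $c$ and large $r$, and \eqref{s1} follows from \eqref{add}.

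Finally, $|u-x|\le u\varpi(u)$ and $\varpi(u)\lesssim\eta(x)+e^{-cr}$. Since $|(\log M)'(v)|\lesssim1/(1+v)$, we may replace $M(u)$ by $M(x)$, and $JM(x)=\Pb(x)e^{H(x)}$. This proves \eqref{s2}. The bound on $H$ follows from $H(x)=(x-u)^2/2+\Lambda(u)-u^2/2$.
\end{proof}

\section{Bounds in Terms of Contractions}

We need two more lemmas, also proved in Section \ref{proofs}.

\begin{lemma}\label{diag}
Let $\eps(W)\le\eps\le1$. Then $L\lesssim\eps$ and $\E W^4\lesssim1$. If moreover $\beta(W)\le\beta$ and $\eps\le\beta\le1$, then
\begin{align}
|\kappa_k|&\le k^{Ck}\,\eps\,\beta^{(k-1-p)_+/p},&&k\ge3,\label{d1}\\
\|W\|_{2r}&\lesssim\sqrt r,&&1\le r\le\beta^{-2/(2p-1)}.\label{d2}
\end{align}
\end{lemma}

\begin{lemma}\label{trunc}
Let $\gamma\in(0,1)$ and suppose that $\eps=\eps(W)\le c$. There are a normalized symmetric $U$-statistic $\widetilde W$ of order $p$ and numbers $m=O(\eps)$, $\sigma=1+O(\eps)$ such that
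\[
\Prob(W\ne m+\sigma\widetilde W)\lesssim\eps^{2-\gamma},\qquad\eps(\widetilde W)\lesssim\eps,\qquad\beta(\widetilde W)\lesssim\eps^{\gamma2^{-p-1}}.
\]
\end{lemma}

\begin{theorem}\label{main}
Let $W$ be a normalized symmetric $U$-statistic of order $p\ge2$.
\begin{enumerate}[\rm(i)]
\item Let $\eps,\gamma\in(0,1]$ satisfy $\eps(W)\le\eps$ and $\beta(W)\le\eps^\gamma$. Then
\[
\Bigl|\frac{\Prob(W>x)}{\Pb(x)}-1\Bigr|\le C\eps(1+x)^{p+1}\qquad\text{for }0\le x\le c\,\eps^{-\gamma/(2p-1)}.
\]
\item Assume only that $\eps=\eps(W)$ is finite. For every $\gamma\in(0,1)$ and $x\ge0$,
\[
|\Prob(W>x)-\Pb(x)|\le C\eps(1+x)^{p+1}\Pb(x)+C\eps^{2-\gamma}.
\]
\end{enumerate}
The constants depend only on $p$ and $\gamma$. The same bounds hold for $-W$.
\end{theorem}

\begin{corollary}\label{cor}
The Kolmogorov and Wasserstein distances between $W$ and the standard normal law are $O(\eps(W))$.
\end{corollary}

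\begin{proof}
We may assume $\eps=\eps(W)\le1$. Apply (ii) to $\pm W$ with $\gamma=1/2$. For the Wasserstein distance, integrate this bound over $x\le\eps^{-1/3}$, and use $\E W^4\lesssim1$ for larger $x$.
\end{proof}

\begin{remark}\label{sharp}
The exponents in Theorem \ref{main} are optimal, the one in the range being understood for $\gamma=1$. In the examples below, $X_i=(\xi_i,\zeta_i)$ has independent components, $\xi_i$ is a random sign and $\zeta_i$ is Bernoulli with mean $\lambda/n$. Also, $W$ is the normalized version of $n^{-1/2}\sum\xi_i+U$, and $Z$ is standard normal. We let first $n\to\infty$ and then $\alpha\to0$. In each case $\eps(W)\lesssim\alpha$ for large $n$, and in (a) and (b) also $\beta(W)\lesssim\alpha$.

(a) Take $U=\alpha\,p!\,n^{-p/2}\sum_{|J|=p}\prod_{i\in J}\xi_i$. The limit is a normalized version of $Z+\alpha H_p(Z)$, where $H_p$ is the Hermite polynomial. For fixed $x$ its tail is $\Pb(x)+\alpha H_p(x)\Phi'(x)+o(\alpha)$. Since $H_p(x)\Phi'(x)/\Pb(x)\sim x^{p+1}$, the power $p+1$ cannot be lowered.

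(b) Take $\lambda=1$ and $U=\alpha\sum_{|J|=p}\prod_{i\in J}(\zeta_i-1/n)$. Then $U$ converges to $\alpha$ times a Charlier polynomial of degree $p$ in a Poisson variable independent of $Z$; compare \cite{ST23}. Forcing this variable to be of order $(x/\alpha)^{1/p}$ shows that the limiting tail is at least $\exp(-C(x/\alpha)^{1/p}\log(x/\alpha))$. At $x=\alpha^{-1/(2p-1)}\log(1/\alpha)$ this exceeds $\Pb(x)$ by more than any power of $1/\alpha$.

(c) Take $x=3\sqrt{\log(1/\alpha)}$, $\lambda=\alpha^2/x^4$ and $U=2x\sum(\zeta_i-\lambda/n)$. Then $\Prob(W>x)\gtrsim\alpha^2/x^4$, while $\Pb(x)\le\alpha^4$. So the additive term in (ii) cannot be $O(\eps^2)$ divided by a positive power of $1/\eps$.

We do not determine the logarithmic factors in (b) and (c).
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Both assertions are trivial if $\eps$ is bounded below, so let $\eps$ be small.

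(i) Put $\beta=\eps^\gamma$ and $r=\lfloor\beta^{-2/(2p-1)}\rfloor$. By \eqref{contr} and \eqref{d2}, $r\le n$ and \eqref{M} holds with $K\lesssim1$. Also $L+e^{-cr}\lesssim\eps$.

We claim that $\eta(x)\lesssim\eps(1+x)^{p-1}$. By \eqref{d1}, this is true for the terms with $k\le p+1$. The terms with $k>k_1:=\log_2(1/\eps)$ sum to $O(\eps)$ by Theorem \ref{saddle}. For $p+1<k\le k_1$ we have $k\le(p+2)(k-1-p)$, so \eqref{d1} bounds the $k$th term by
\[
\eps(1+x)^{p-1}\bigl(k_1^{C}(1+x)\beta^{1/p}\bigr)^{k-1-p}.
\]
The bracket is at most $2k_1^C\beta^{1/p-1/(2p-1)}\le1/2$, which proves the claim. Hence $|H(x)|\lesssim\eps(1+x)^{p+1}$. This is $O(1)$ because $p+1\le2p-1$, and \eqref{s2} gives the result.

(ii) Part (i) applies to $\pm\widetilde W$ from Lemma \ref{trunc}, with $C\eps$ and $\gamma2^{-p-2}$ in place of $\eps$ and $\gamma$. Let $0\le x\le x_0:=2\sqrt{\log(1/\eps)}$. Then $y=(x-m)/\sigma$ satisfies $\Pb(y)=\Pb(x)(1+O(\eps(1+x)^2))$, and $|y|$ lies in the range of (i). Since $\Prob(W>x)=\Prob(\widetilde W>y)+O(\eps^{2-\gamma})$, the assertion follows for these $x$. For $x>x_0$, both $\Prob(W>x)$ and $\Pb(x)$ are $O(\eps^{2-\gamma})$ by monotonicity.
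\end{proof}

\section{An Application to Random Geometric Graphs}

We use the setting of \cite[Section 6]{DP19}. The law $\mu$ has a bounded, almost everywhere continuous density on $\mathbb R^d$, and two points are joined if their distance is less than $t_n\to0$. Let $G_n$ count the induced copies of a fixed feasible connected graph on $p\ge2$ vertices. Let $\sigma_n^2=\Var G_n$ and $W_n=(G_n-\E G_n)/\sigma_n$. By \cite[Proposition 6.1]{DP19}, $\E G_n$ has the order $n^pt_n^{d(p-1)}$. In this section constants may depend on the model.

For uniform $\mu$ in the dense regime $nt_n^d\to\infty$, \cite[Theorem 6.2]{DP19} gives the rate $t_n^{d/2}(nt_n^d)^{p-3/2}$. It therefore yields a CLT only when this quantity tends to zero. For edge counts, this restriction was known to be unnecessary \cite{JJ86}. We remove it for all graphs.

\begin{theorem}
Put $\eps_n=(1\vee nt_n^d)^{p-1}/\sigma_n$. For large $n$, \eqref{i2} holds for $\pm W_n$ with $\eps=\eps_n$, and the Kolmogorov and Wasserstein distances to the normal law are $O(\eps_n)$. If $nt_n^d\ge1$, then $\eps_n\lesssim t_n^{d/2}$. In particular, the CLT holds in the whole dense regime.
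\end{theorem}

\begin{proof}
Write $t=t_n$ and $\lambda=nt^d$. By \eqref{hoeff}, $f_s=\sigma_n^{-1}\binom{n-s}{p-s}\pi_sg_s$. For $s\ge1$, connectedness gives
\[
0\le g_s(x)\lesssim t^{d(p-s)}\one\{\operatorname{diam}(x)\le pt\}.
\]
The map $\pi_s$ increases the suprema of norms of sections at most by the factor $2^s$. Hence $\|S_{s,a}\|_\infty^{1/2}\lesssim\lambda^{p-(s+a)/2}/\sigma_n\lesssim\eps_n$, and so also $\|S_{s,a}\|_2\lesssim\eps_n$.

For $1\le l<j$, view $f_j$ as an operator from $L^2(\nu^l)$ to $L^2(\nu^{j-l})$. The map $\pi_j$ acts by orthogonal projections on both sides, so Schur's test bounds the operator norm by $C\lambda^{p-j/2}/\sigma_n\lesssim\eps_n$. Thus $\|f_i\star_l^lf_j\|_2\lesssim\eps_n$. Theorem \ref{main}(i) with $\gamma=1$ and Corollary \ref{cor} now apply.

By the Cauchy--Schwarz inequality,
\[
\E g_2^2\ge g_0^2/\Prob(|X_1-X_2|\le pt)\gtrsim t^{d(2p-3)},
\]
whereas $\E g_1^2\lesssim t^{d(2p-2)}$. Therefore $\E(\pi_2g_2)^2\ge\E g_2^2-2\E g_1^2\gtrsim t^{d(2p-3)}$. The second Hoeffding component alone gives $\sigma_n^2\gtrsim n^{2p-2}t^{d(2p-3)}=\lambda^{2p-2}t^{-d}$.
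\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[\bf Proof of Lemma \ref{stable}]
Let $H=e^{-\NN}(e^{isR}F)$ and $u(s)=\|H\|_2^2$, so that $|\E[e^{iR}F]|^2\le u(1)$. Since $e^{-\NN}$ is a Markov operator, $|H|\le1$. Let $H_k$ be the component of $H$ in the eigenspace $\{\NN=k\}$, and put $y_d=\sum_k\langle RH_k,H_{k+d}\rangle$.

Multiplication by a function of $p$ coordinates commutes with the remaining $P_j$, so $y_d=0$ for $|d|>p$. Also, $y_0$ is real. Hence
\[
|u'(s)|=\Bigl|2\Re\sum_die^{-d}y_d\Bigr|\le2e^p\sum_{0<|d|\le p}|y_d|.
\]
Put $H^\phi=e^{i\phi\NN}H$. Then $\|H^\phi\|_2^2=u(s)$ and $|H^\phi|\le3^m$. We have $\langle RH^\phi,H^\phi\rangle=\sum_dy_de^{-id\phi}$, and the derivative of this function of $\phi$ is
\[
-2\Im\langle R\NN H^\phi,H^\phi\rangle=2\sum_j\Im\langle(R-P_jR)P_jH^\phi,H^\phi\rangle .
\]
Here we used that $\langle RH^\phi,H^\phi\rangle$ and $\langle(P_jR)P_jH^\phi,H^\phi\rangle$ are real. By the Cauchy--Schwarz inequality in the $j$th coordinate, the $j$th inner product has modulus at most $\E[\sigma_j|H^\phi|^2]$. Taking Fourier coefficients, we get $|dy_d|\le2\sup_\phi\E[V|H^\phi|^2]$. Therefore
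\[
|u'(s)|\le C_*\bigl(\delta m\,u(s)+9^m\E[V\one_{\{V>\delta m\}}]\bigr),
\]
and Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{reverse}]
For $u\ge0$ and $v=(1-\lambda)u+\lambda$ we have
\[
\log v+\lambda(u-1)\ge(u^\lambda-1)/\lambda .
\]
Indeed, both sides vanish at $u=1$. The derivative of the left side is $(1-\lambda)/v+\lambda$. It is at least $(1-\lambda)/u+\lambda\ge u^{\lambda-1}$ for $u\ge1$, and at most $1/v\le u^{\lambda-1}$ for $u\le1$.

Let $Tf(Y)=\E[f(Y')|Y]$ for bounded $f\ge0$. For one coordinate, taking $u=f/\E f$ gives $\exp\E\log Tf\ge(\E f^\lambda)^{1/\lambda}$. This extends to products by induction, since $f\mapsto(\E f^\lambda)^{1/\lambda}$ is concave. For $f=\one_{A'}$ we have $\log Tf\le0$, so $\E[\log Tf\,|\,Y\in A]\ge(\lambda\alpha)^{-1}\log\Prob(Y\in A')$. Now apply Jensen's inequality.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{cum}]
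Split the sample into blocks $B_1,\dots,B_r$ of size at most $\lceil n/r\rceil$. Let $\mathcal C(\rho)$ be the class of families $\omega$ made of at most $\rho$ further independent blocks of size at most $\lceil n/r\rceil$. In each of these blocks, the points carry a common weight, which is either $1$ or $2\zeta$ with $\zeta$ independent and uniform on the unit circle. As formal series modulo $z^{r+1}$, define
\[
\sum_{k\ge1}h_{i,k}(\omega)z^k=\log\E\bigl[e^{zW(\omega+B_{i+1}+\dots+B_r)}\,\big|\,\omega\bigr],\qquad a_k(i,\rho)=\sup_{\omega\in\mathcal C(\rho)}\|h_{i,k}(\omega)\|_{2r/k}.
\]
Each $h_{i,k}$ is a polynomial in the weights, and $h_{0,k}(\emptyset)=\kappa_k/k!$. At most $4r$ blocks will be involved at any time. So Lemma \ref{weights}(i) and H\"older's inequality ensure integrability, and $a_1(i,\rho)\le\alpha_1:=C\|W\|_{2r}$.

Define $\alpha_k$ for $k\ge2$ by requiring that $A(z)=\sum_{k\ge1}k\alpha_kz^k$ satisfy
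\begin{equation}\label{A}
A(z)=\alpha_1z+2\sum_{m\ge2}(600A(z))^m .
\end{equation}
By the implicit function theorem, $\alpha_k\le(C\alpha_1)^k$. Put $w(i,\rho)=2r+2i-\rho$. We claim that
\begin{equation}\label{claim}
a_k(i,\rho)\le\alpha_k\,w(i,\rho)^{1-k}\qquad\text{whenever }k\le r\text{ and }w(i,\rho)\ge2k.
\end{equation}
The case $i=\rho=0$ gives the proposition.

We argue by induction on $k$, and for fixed $k\ge2$ by downward induction on $i$, starting from $h_{r,k}=0$. Suppose that $w(i-1,\rho)\ge2k$. Put $w=w(i,\rho)=w(i-1,\rho)+2\le4r$, take $\omega\in\mathcal C(\rho)$, and let $D_j=h_{i,j}(\omega+B_i)-h_{i,j}(\omega)$.

\emph{Step 1.} We show that, for $j<k$ and $1\le\lambda\le2r/j$,
\begin{equation}\label{grad}
\bigl\|(\E_{B_i}|D_j|^\lambda)^{1/\lambda}\bigr\|_{2r/j}\le48\,\lambda\,j\alpha_j\,w^{-j}.
\end{equation}
Write $h_{i,j}(\omega+\zeta B_i)=\sum_{d\ge0}\zeta^dq_d(\omega,B_i)$, where $\zeta B_i$ has weight $\zeta$. Then $D_j=\sum_{d\ge1}q_d$. Let
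\[
l=\bigl\lfloor\min\bigl(w/(2j),\,2r/(j\lambda)\bigr)\bigr\rfloor\ge w/(4j\lambda).
\]
Add to $\omega$ independent copies $B^1,\dots,B^l$ of $B_i$ with weights $2\zeta_1,\dots,2\zeta_l$. Since $w-l\ge w(1-1/(2j))\ge2j$, the induction hypothesis bounds the $L^{2r/j}$ norm of $h_{i,j}$ at this family by $\alpha_j(w-l)^{1-j}\le2\alpha_jw^{1-j}$.

Now average over independent rotations of the $\zeta_v$ by $d$th roots of unity. Then extract the part of total degree $d$ by a common rotation. Neither operation increases the norm, and what remains is $2^d\sum_v\zeta_v^dq_d(\omega,B^v)$. Lemma \ref{amgm}, applied given $\omega$, yields
\[
\bigl\|(\E_{B_i}|q_d|^\lambda)^{1/\lambda}\bigr\|_{2r/j}\le2^{-d}(6/l)\,2\alpha_jw^{1-j}.
\]
Summing over $d\ge1$ proves \eqref{grad}.

\emph{Step 2.} Put $D=\sum_jD_jz^j$. By the tower property, $h_{i-1,k}(\omega)-h_{i,k}(\omega)$ is the coefficient of $z^k$ in $\log\E_{B_i}e^D$. Thus $h_{i-1,k}(\omega)-\E_{B_i}h_{i,k}(\omega+B_i)$ is the coefficient of $z^k$ in
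\[
\sum_{v\ge1}\frac{(-1)^{v-1}}v\sum_{\substack{m_1,\dots,m_v\ge1\\m_1+\dots+m_v\ge2}}\ \prod_{a=1}^v\frac{\E_{B_i}D^{m_a}}{m_a!}.
\]
Only the $D_j$ with $j<k$ occur in it. To a product of $m_a$ factors $D_j$ we apply H\"older's inequality in $B_i$, with exponents $\lambda=\min(2m_a,2r/j)$. Their reciprocals sum to at most $\frac12+\frac k{2r}\le1$. We then apply H\"older's inequality in $\omega$, with exponents $2r/j$, and use \eqref{grad}.

We have $(2m_a)^{m_a}/m_a!\le(2e)^{m_a}$, an integer $m$ has fewer than $2^m$ compositions, and $48\cdot4e<600$. So the $L^{2r/k}$ norm of the coefficient is at most $w^{-k}$ times the coefficient of $z^k$ in $\sum_{m\ge2}(600A)^m$. By \eqref{A}, this bound equals $\frac k2\alpha_kw^{-k}$. Consequently,
\[
a_k(i-1,\rho)\le a_k(i,\rho+1)+\tfrac k2\alpha_kw^{-k}\le\alpha_k\bigl((w-1)^{1-k}+\tfrac k2w^{-k}\bigr)\le\alpha_k(w-2)^{1-k}.
\]
This proves \eqref{claim}.
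\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{cf}]
We shall choose a small $a\le c_*^2$, then a large integer $M$, and finally $c\le\sqrt a$. Constants implied by $\lesssim$ do not depend on these choices. We may assume that $r$ is large. Put
\[
b=\lfloor an/t^2\rfloor,\qquad m=\lfloor r/(2M)\rfloor .
\]
Since $L\ge n^{-1/2}$, we have $1\le b\le n/r$ and $a/2\le t^2b/n\le a$. Take disjoint blocks $B_1,\dots,B_m$ of $b$ observations each, and let $Y$ consist of the remaining $N\ge n/2$ observations. Write
\[
tW=t\,\E[W|Y]+\sum_{j=1}^m\ell_j+R,\qquad\ell_j=t\bigl(\E[W|Y,B_j]-\E[W|Y]\bigr).
\]
Given $Y$, the $\ell_j$ are i.i.d., and $R$ is a sum of functions of at most $p$ blocks each.

Regard $G=t(W-\E_{B_1}W)$ as a statistic of the observations outside $B_1$, with values in the Hilbert space $L^2(\mu^b)$ of functions of $B_1$. It has the form considered in Section 2.2. So does $G_0(Y)=\E_{B_2\cup\dots\cup B_m}G$, which is $\ell_1$ viewed as a function of $B_1$. Lemma \ref{incr}(i) gives $\|G_0\|_{2r}\le\|G\|_{2r}\lesssim\sqrt a$. The conditional standard deviation $\sigma_1$ of $R$ with respect to $B_1$ is the Hilbert norm $|G-G_0|$. By Lemma \ref{incr}(iii) and symmetry, $V=\sum_j\sigma_j$ satisfies
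\begin{equation}\label{V}
\|V\|_{2r/M}\lesssim m\sqrt{a/M}.
\end{equation}

\emph{Step 1: each block produces oscillation.} Let $\Psi(Y)^2=1-|\E_{B_1}e^{i\ell_1}|^2$. Then $\Psi$ is the norm of the centered function $e^{iG_0}$ in $L^2(\mu^b)$. Hence it is a $1$-Lipschitz function of $G_0$, and $\Psi\le|G_0|$. From $1-\cos u\ge u^2/2-|u|^3/6$ we get
\[
\E\Psi^2\ge\E\ell_1^2-\tfrac43\E|\ell_1|^3 .
\]
Counting the Hoeffding terms with one index in $B_1$ and all the others in $Y$ gives $\E\ell_1^2\gtrsim t^2b/n\gtrsim a$.

Revealing $B_1$ point by point writes $\ell_1$ as a martingale whose differences are conditional expectations of the $t\Delta_iW$. Rosenthal's inequality \cite{B73} bounds the third absolute moment of a martingale by a constant times $\E s^3+\sum\E|d_i|^3$, where $d_i$ are the differences and $s^2$ is the sum of their conditional variances. With Lemma \ref{incr}(i) for $|B|=1$, it gives
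\[
\E|\ell_1|^3\lesssim\bigl(t^2b\,\|\Var_1W\|_{3/2}\bigr)^{3/2}+|t|^3bL/n\lesssim a^{3/2}+a|t|L .
\]
Thus $\E\Psi^2\gtrsim a$ once $a$ and $c$ are small. Also $\E\Psi^4\lesssim a^2$. By the Paley--Zygmund inequality, there is $\psi\gtrsim\sqrt a$ with $\Prob(\Psi\ge2\psi)\gtrsim1$.

\emph{Step 2: the exceptional set is exponentially small.} Obtain $Y'$ from $Y$ by resampling each coordinate with probability $\lambda=1/(2M)$. Except with probability $e^{-N/(6M)}$, at most $N/M$ coordinates are resampled. Given such a set of coordinates, Lemma \ref{incr}(iii) yields $\|G_0(Y)-G_0(Y')\|_{2r/M}\lesssim\sqrt{a/M}$. For large $M$, Markov's inequality therefore gives
\[
\Prob\bigl(\Psi(Y)\ge2\psi,\ \Psi(Y')<\psi\bigr)\le e^{-2r/M}+e^{-r/(12M)}.
\]
By Step 1 and Lemma \ref{reverse}, $\Prob(\Psi<\psi)\le Ce^{-cr}$.

\emph{Step 3: conclusion.} Given $Y$, apply Lemma \ref{stable} to the $m$ blocks, with $F=\prod_je^{i\ell_j}$ and $\delta=\psi^2/(2C_*)$. If $\Psi\ge\psi$, then
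\[
\|e^{-\NN}F\|_2^2=\bigl(1-(1-e^{-2})\Psi^2\bigr)^m\le e^{-4m\psi^2/5}.
\]
For large $M$, \eqref{V} gives $\|V\|_{2r/M}\le\delta m/e$. Since $2r/M\ge4m$, it follows that $\E[V\one_{\{V>\delta m\}}]\le\delta me^{-4m}$. Altogether,
\[
|\E e^{itW}|^2\le\E\bigl|\E[e^{itW}|Y]\bigr|^2\le\Prob(\Psi<\psi)+e^{-3m\psi^2/10}+m\,(9e^{-7/2})^m\le Ce^{-cr}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{diag}]
A \emph{diagram} $\pi$ consists of kernels $f_{s_1},\dots,f_{s_k}$ and a partition of their arguments, no class containing two arguments of the same kernel. We identify the arguments in each class, and let $I_\pi$ be the integral of the product with respect to $\nu^{|\pi|}$. By degeneracy, $I_\pi=0$ unless every variable occurs in at least two kernels. To \emph{merge} two kernels means to multiply them and integrate out the variables occurring in no other kernel. The result is a contraction.

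\emph{Fourth moments.} Sorting index tuples by their coincidences bounds $\E W^4$ by a finite sum of $|I_\pi|$ with $k=4$. Merge the first two and the last two kernels. The Cauchy--Schwarz inequality and \eqref{contr} give $|I_\pi|\lesssim1$. In the expansion of $\sum_i\E(\Delta_iW)^4$, one variable is common to all four kernels. Both contractions then have $l<m$, and $|I_\pi|\le\eps^2$. Hence $L^2\le n\E(\Delta_1W)^2\cdot n\E(\Delta_1W)^4\lesssim\eps^2$.

\emph{A product inequality.} Let $g_1,\dots,g_k$ be functions such that every variable occurs in at least two of them. Let $A_v$ be the set of variables of $g_v$ that occur at least twice in $g_1,\dots,g_{v-1}$. Then
\begin{equation}\label{chain}
\int\prod_v|g_v|\le\prod_v\operatorname*{ess\,sup}_{x_{A_v}}\|g_v(x_{A_v},\cdot)\|_2 .
\end{equation}
To see this, integrate $\prod_{v'>v}|g_{v'}|$ over the variables absent from $g_1,\dots,g_v$. Take the $L^2$ norm in the variables occurring exactly once in $g_1,\dots,g_v$, and then the supremum over the others. The result is at most the product of the factors with $v'>v$ in \eqref{chain}. This follows by downward induction on $v$, applying the Cauchy--Schwarz inequality in the variables that first occur in $g_v$. The case $v=0$ is \eqref{chain}.

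\emph{Connected diagrams.} A connected diagram with $k\ge3$ kernels contains at least $(k-1)/p$ disjoint pairs of kernels sharing a variable. Indeed, root a spanning tree of the incidence graph of kernels and variables at a kernel. Each kernel has child kernels through at most $p-1$ variables, or through $p$ variables if it is the root. Take a deepest kernel that has children. If two of them descend through the same variable, pair them and delete them. Otherwise pair the kernel with one child, and delete it together with all its children. Repeating this, we delete at most $p$ kernels other than the root for each pair.

Merge these pairs. By connectedness no pair has all its variables integrated out, so each merged kernel has $L^2$ norm at most $\eps$. If at least one of its variables is fixed, its $L^2$ norm in the others is $O(\beta)$. This follows from the Cauchy--Schwarz inequality, bounding the section of the factor containing the fixed variable by $\beta$. We apply \eqref{chain} with a merged kernel in first position and obtain
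\begin{equation}\label{conn}
|I_\pi|\le C^k\eps\,\beta^{(k-1-p)_+/p}.
\end{equation}

\emph{Cumulants.} Expand $\kappa_k$ multilinearly. Only index tuples whose coincidence pattern $\pi'$ is connected contribute, and each pattern arises from at most $n^{|\pi'|}$ tuples. Write each joint cumulant as the usual combination of products of moments. Each product equals $n^{-|\pi|}I_\pi$ for a refinement $\pi$ of $\pi'$. If $\pi$ has $j$ components, then $|\pi|-|\pi'|\ge j-1$. Counting partitions, we get
\[
|\kappa_k|\le k^{Ck}\max_\pi n^{1-j}|I_\pi| .
\]
For $j=1$ we use \eqref{conn}. Let $j\ge2$. A component with $k'\ge3$ kernels is at most $C^{k'}\beta^{(k'-1)/p}$, and one with two kernels is $O(1)$. Also $n^{1-j}\le C^k\eps\beta^{2j-3}$ by \eqref{contr}. The total exponent of $\beta$ is therefore nonnegative and at least
\[
2j-3+(k-2j)/p\ge(k-1-p)/p .
\]
This proves \eqref{d1}.

\emph{High moments.} Adamczak's inequality \cite[Theorem 6]{A06} gives, for degenerate $f$ on $E^s$ and $q\ge2$,
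\[
\|J_s(f)\|_q\le C_s\sum_{a=0}^s\sum_{\mathcal J}q^{a+|\mathcal J|/2}\operatorname*{ess\,sup}_{x\in E^a}\|f(x,\cdot)\|_{\mathcal J}.
\]
Here $\mathcal J$ runs over the partitions of the remaining $s-a$ variables, and $\|g\|_{\mathcal J}$ is the supremum of $\int g\prod_{I\in\mathcal J}u_I(y_I)$ over $\|u_I\|_2\le1$. For $a=s$ it is $|g|$. The result is stated there for decoupled sums. It passes to $J_s(f)$ by coloring the indices at random with $s$ colors and using Jensen's inequality. The assumption that $E$ is Polish is harmless for finitely many kernels.

The term with $a=0$ and $|\mathcal J|=1$ is $O(\sqrt q)$. For $a=0$ and $|\mathcal J|\ge2$, the norm $\|f_s\|_{\mathcal J}$ is at most the norm of $f_s$ as an operator between $L^2(\nu^l)$ and $L^2(\nu^{s-l})$, for some $1\le l<s$. That norm is at most $\|f_s\star_l^lf_s\|_2^{1/2}\le\beta^{1/2}$. For $a\ge1$, the norm is at most $\beta$. Thus
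\[
\|W\|_q\lesssim\sqrt q+q^{p/2}\beta^{1/2}+q^p\beta,
\]
which implies \eqref{d2}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{trunc}]
Put $S_a=\sum_{s\ge a}S_{s,a}$ and $\beta_a=\eps^{\gamma2^{-a-1}}$. Then $\beta_{a-1}=\beta_a^2$ and $\eps\le\beta_1^3$. Call a tuple $x$ \emph{good} if $S_{|I|}(x_I)\le\beta_{|I|}^2$ for all its nonempty subtuples $x_I$. Let $A_a$ be the set of $a$-tuples that are not good but whose proper subtuples are all good, and write $\chi_I(x)=\one\{x_I\in A_{|I|}\}$. Since $\|S_a\|_2\lesssim\eps$,
\begin{equation}\label{t1}
\nu^a(A_a)\lesssim\eps^2\beta_a^{-4},\qquad\int f_s^2\chi_I\lesssim\eps^2\beta_{|I|}^{-2}.
\end{equation}
Moreover, for $0\le a'<a$ and $u\in E^{a'}$,
\begin{equation}\label{t2}
\nu^{a-a'}\{y:(u,y)\in A_a\}\lesssim\beta_a^2 .
\end{equation}
For $a'=0$ this follows from \eqref{t1}. For $a'\ge1$ the set is empty unless $u$ is good, and then its measure is at most $S_{a'}(u)/\beta_a^2\le\beta_a^2$.

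Let $f_s'=f_s\one_{\rm good}$, $d_s=f_s-f_s'$ and $W'=\sum_sJ_s(f_s')$. By \eqref{t1}, $\Prob(W\ne W')\lesssim\eps^{2-\gamma}$ and $\|d_s\|_2^2\lesssim\eps$. All sections of $f_s'$ have norm at most $\beta_p$.

\emph{Hoeffding kernels of $W'$.} For $0\le a<s$ put $h_{s,a}(u)=\int f_s'(u,y)\,d\nu^{s-a}(y)$. It vanishes unless $u$ is good. For good $u$, expand $\one_{\rm good}=\prod_I(1-\chi_I)$, where $I$ runs over the sets containing a $y$-coordinate. By degeneracy, a term $\chi_{I_1}\cdots\chi_{I_j}$ contributes only if these sets cover all the $y$-coordinates. In that case, repeated use of \eqref{t2} gives $\int\chi_{I_1}\cdots\chi_{I_j}\,dy\lesssim\beta_{|I_1|}^2$. So the square of the contribution is at most $C\beta_{|I_1|}^2\int f_s^2\chi_{I_1}\,dy$. By \eqref{t1}, $\|h_{s,a}\|_2\lesssim\eps$. For $a\ge1$ we also get $h_{s,a}^2\lesssim S_{s,a}\one_{\rm good}$, so the sections of $h_{s,a}$ have norm $O(\beta_p)$.

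By \eqref{hoeff}, $W'=m+\sum_aJ_a(\tilde f_a)$, where $m=O(\eps)$ and
\[
\tilde f_a=\pi_a\Bigl(f_a'+\sum_{s>a}c_{s,a}h_{s,a}\Bigr),\qquad0\le c_{s,a}\le1 .
\]
The difference $\pi_af_a'-f_a'$ is a sum of terms $\pm n^{a'-a}h_{a,a'}(x_I)$ with $a'=|I|<a$. Thus $\tilde f_a=f_a'+e_a$, where $\|e_a\|_2\lesssim\eps$ and the sections of $e_a$ have norm $O(\beta_p)$. It follows that $\sigma^2:=\Var W'=1+O(\eps)$. For $\widetilde W=(W'-m)/\sigma$ we get $\beta(\widetilde W)\lesssim\beta_p$. Its functions $S_{s,a}$ have $L^2$ norm $O(\eps)$, because $\tilde f_s^2\le2f_s^2+2e_s^2$.

\emph{The remaining contractions.} Write $\star$ for $\star_l^l$, where $1\le l<i\vee j$. Since $\|f\star g\|_2\le\|f\|_2\|g\|_2$, it suffices to show that $\|f_i'\star f_j'\|_2\lesssim\eps$. We have
\[
f_i'\star f_j'=f_i\star f_j-d_i\star d_j-d_i\star f_j'-f_i'\star d_j .
\]
The first two terms have norm $O(\eps)$, and the last two are treated in the same way. Consider
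\[
(d_i\star f_j')(u,v)=\int d_i(u,y)f_j'(y,v)\,dy .
\]
If $u$ is not good, this equals $(f_i\star f_j-d_i\star d_j)(u,v)$. If $u$ is good (possibly empty), then $|d_i|\le\sum_I|f_i|\chi_I$, where each $I$ contains a $y$-coordinate. For such an $I$, the Cauchy--Schwarz inequality, the bound on the sections of $f_j'$ and \eqref{t2} give
\[
\int\Bigl(\int|f_i|\chi_I|f_j'|\,dy\Bigr)^2dv\le\int f_i^2\chi_I\,dy\iint\chi_I\,(f_j')^2\,dy\,dv\lesssim\beta_{|I|}^2\int f_i^2\chi_I\,dy .
\]
By \eqref{t1}, the integral over $u$ is $O(\eps^2)$. Hence $\eps(\widetilde W)\lesssim\eps$.
\end{proof}

\end{document}
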